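# THE NULL DISTRIBUTION OF PHI-DIVERGENCE TESTS VIA OPTIONAL STOPPING

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the main limit theorem of Jager and Wellner [*Ann. Statist.* **35** (2007) 2018–2053]: under the null hypothesis, the supremum $\phi$-divergence statistics $S_n(s)$, $-1\le s\le 2$, share one Gumbel limit. The proof applies to every real $s$.

Earlier proofs reduce the problem to the theorem of Jaeschke [*Ann. Statist.* **7** (1979) 108–115] and Eicker [*Ann. Statist.* **7** (1979) 116–138], which in turn rests on the Darling–Erdős theorem. We use neither result, and no Gaussian approximation. One application of optional stopping to the standardized empirical process gives both the form of the limit and its constants.

**1. Introduction.** This paper gives a direct proof of Theorem 3.1 of Jager and Wellner [7], which identifies the limiting null distribution of a family of goodness-of-fit statistics $S_n(s)$. The cases $s=2$ and $s=-1$ are due to Jaeschke [6] and Eicker [4]. The case $s=1$ was stated by Berk and Jones [1] and proved by Wellner and Koltchinskii [15]. Jager and Wellner treated $s\in[-1,2]$, and Ditzhaus [3] extended their result to all real $s$.

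The arguments of [3, 7, 15] compare $S_n(s)$ with $S_n(2)$ and then quote the Eicker–Jaeschke theorem, where most of the difficulty lies. That theorem is deduced from the extreme value theory of Darling and Erdős [2], either through partial sums of exponential variables or through a strong approximation by Brownian bridges; see [4, 6] and Shorack and Wellner [13], Chapter 16.

Here we work with the empirical process itself. On the logistic time scale, the standardized empirical process is a Markov process with drift exactly $-z/2$, and its jumps are small except in the far tails. Optional stopping shows that the survival function of its exit time from a wide strip nearly solves the integral equation of the exponential law. This gives the Gumbel limit. The same stopping identity, applied to $z^4$, disposes of the tails.

In Section 2 we recall the statistics. In Section 3 we state the theorem and the two propositions behind it. In Section 4 we compare the argument with earlier ones and credit its ingredients. Section 5 contains the proofs.

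**2. The test statistics.** Let $X_1,\dots,X_n$ be i.i.d., with empirical distribution function $\mathbb F_n$ and order statistics $X_{(1)}\le\dots\le X_{(n)}$. The null hypothesis specifies a continuous distribution, which may be taken to be uniform on $[0,1]$. We assume throughout that this hypothesis holds.

For $s\in\mathbb R$, the function $\phi_s$ of [7] is determined on $(0,\infty)$ by

$$\phi_s(1)=\phi_s'(1)=0,\qquad \phi_s''(w)=w^{s-2}.$$

Thus $\phi_s(w)=(1-s+sw-w^s)/(s(1-s))$ for $s\ne0,1$. For $s>0$ it extends continuously to $0$, with $\phi_s(0)=1/s$. Put

$$K_s(u,v)=v\,\phi_s\Big(\frac uv\Big)+(1-v)\,\phi_s\Big(\frac{1-u}{1-v}\Big)$$

and

$$S_n(s)=\begin{cases}\sup_{0<x<1}K_s(\mathbb F_n(x),x), & s\ge1,\\[2pt] \sup_{X_{(1)}\le x<X_{(n)}}K_s(\mathbb F_n(x),x), & s<1.\end{cases}$$

In particular, $\phi_2(w)=(w-1)^2/2$ and $K_2(u,v)=(u-v)^2/(2v(1-v))$.

**3. Distributions under the null hypothesis.**

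3.1. *The limit theorem.* Write $\log_2n=\log\log n$, $\log_3n=\log\log_2n$ and

$$r_n=\log_2n+\tfrac12\log_3n-\tfrac12\log(4\pi).$$

Let $Y_4$ have distribution function $P(Y_4\le y)=\exp(-4e^{-y})$.

THEOREM 3.1 (Jager and Wellner [7] for $-1\le s\le2$; Ditzhaus [3] in general). *For every $s\in\mathbb R$,*

$$nS_n(s)-r_n\xrightarrow{d}Y_4 .$$

3.2. *The standardized process in logistic time.* For $t\in\mathbb R$, define

$$x_t=\frac{e^t}{1+e^t},\qquad h_t=\frac1{\sqrt{nx_t(1-x_t)}},\qquad N_t=n\mathbb F_n(x_t),\qquad Z_t=h_t(N_t-nx_t).$$

Then $nK_2(\mathbb F_n(x_t),x_t)=Z_t^2/2$ and

$$\frac{\mathbb F_n(x_t)}{x_t}=1+(1-x_t)h_tZ_t,\qquad \frac{1-\mathbb F_n(x_t)}{1-x_t}=1-x_th_tZ_t. \tag{1}$$

Since $h_t=2\cosh(t/2)/\sqrt n$ and $N_t$ is binomial,

$$h_t\le2\sqrt{e^{|t|}/n},\qquad EZ_t^2=1,\qquad EZ_t^4=3-6/n+h_t^2. \tag{2}$$

Finally, set

$$L_n=\log n-4\log_2n,\qquad M_n=\sup_{|t|\le L_n}|Z_t|,\qquad J_n=\{t:X_{(1)}\le x_t<X_{(n)}\}.$$

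PROPOSITION 3.2 (The central region). $\ \tfrac12M_n^2-r_n\xrightarrow{d}Y_4$.

PROPOSITION 3.3 (The tails). *With the convention $\sup\emptyset=0$,*

$$\sup\{Z_t^2:t\in J_n,\ |t|>L_n\}=o_p(\log_2n).$$

A Taylor expansion will then give $nS_n(s)=\frac12M_n^2+o_p(1)$.

REMARK 3.1. The proof explains the constants. The exit time of $Z$ from the strip $z^2/2\le r_n+y$ is asymptotically exponential, with scale $\frac12e^y\log n$. The time available is $2L_n\sim2\log n$, and the ratio of the second quantity to the first tends to $4e^{-y}$.

**4. Discussion and some further problems.** The simplification lies mainly in Proposition 3.2. Its proof replaces both the passage to a Gaussian process and the extreme value theorem for that process. (For an excursion proof of the latter, and its history, see Khoshnevisan and Levin [9].) It needs no blocking or mixing argument, and no asymptotic independence of the two halves of the unit interval. Its only input on the marginal law of $Z_t$ is $EZ_t^2=1$.

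The reduction to $s=2$ also needs less than before. The proofs in [3, 7] quote ratio theorems of iterated logarithm type for $\mathbb F_n(x)/x$. Here the required rate is read off from (1) and Proposition 3.2.

Several ingredients are borrowed. The plan of comparing $K_s$ with $K_2$ separately in a central region and in the tails is that of [3, 7, 15]. The counting process martingale of $\mathbb F_n$ is classical ([13], Chapter 6). So are the bounds in probability for $\mathbb F_n(x)/x$ that we reprove below; see Wellner [14].

Our test function $f$ is the mean exit time of the Ornstein–Uhlenbeck process started at zero. Graversen and Peskir [5] and Jia and Zhao [8] use it with optional stopping to prove maximal inequalities. Novikov [10] applies martingale methods to passage times of Ornstein–Uhlenbeck processes with jumps, and test functions solving a Poisson equation are a known tool in metastability; see Seo [12]. Equation (9) below is an approximate form of the characterization of the exponential law as its own equilibrium distribution, on which Peköz and Röllin [11] base their exponential approximations. What we have not found in the literature is the use of these ideas to prove the Eicker–Jaeschke theorem or Theorem 3.1.

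Two questions are not pursued here:

- Problem 1: Can a test function adapted to the jumps of $Z$ give useful finite sample error bounds for $S_n(1)$?
- Problem 2: Is there a comparable argument for the set-indexed statistics proposed in Section 6 of [7], where there is no single time parameter?

**5. Proofs.**

5.1. *Two lemmas.* Stopping times refer to the natural, right-continuous filtration of $N$. We use the following textbook fact. If $N_t$ counts how many of $n$ i.i.d. variables with hazard rate $\alpha$ are at most $t$, then $N_t-\int_{-\infty}^t\alpha(v)(n-N_v)\,dv$ is a martingale, and so is the integral against it of any bounded predictable process.

LEMMA 5.1 (Dynkin's formula). *Let $g\in C^1(\mathbb R)$ and $t_0\in\mathbb R$, and let $\sigma\ge t_0$ be a bounded stopping time. Then*

$$Eg(Z_\sigma)-Eg(Z_{t_0})=E\int_{t_0}^\sigma A_tg(Z_t)\,dt,$$

*where*

$$A_tg(z)=(1-x_th_tz)\,\frac{g(z+h_t)-g(z)-h_tg'(z)}{h_t^2}-\frac z2\,g'(z). \tag{3}$$

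PROOF. The variables $\log(X_i/(1-X_i))$ have distribution function $t\mapsto x_t$. Since $\dot x_t=x_t(1-x_t)$, their hazard rate is also $x_t$. So the compensator of $N$ has density

$$\lambda_t=x_t(n-N_t)=h_t^{-2}(1-x_th_tZ_t),$$

by (1). Almost surely there are no ties, and each jump of $N$ raises $Z$ by $h_t$. Between jumps, the identities $\dot h_t=(x_t-\frac12)h_t$ and $n\dot x_t=h_t^{-2}$ give

$$\dot Z_t=(x_t-\tfrac12)Z_t-h_t^{-1}=-\tfrac12Z_t-h_t\lambda_t .$$

Hence, path by path,

$$g(Z_\sigma)-g(Z_{t_0})-\int_{t_0}^\sigma A_tg(Z_t)\,dt=\int_{(t_0,\sigma]}\{g(Z_{t-}+h_t)-g(Z_{t-})\}\,(dN_t-\lambda_t\,dt).$$

The integrand on the right is predictable. For fixed $n$ it is bounded on compact time intervals, because $|Z_t|\le nh_t$. By optional stopping, the right side has mean zero. □

LEMMA 5.2. *Let $u,v\in(0,1)$ and $\rho\ge1$. If $u/v$ and $(1-u)/(1-v)$ both lie in $[1/\rho,\rho]$, then*

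$$\rho^{-|s-2|}K_2(u,v)\le K_s(u,v)\le\rho^{|s-2|}K_2(u,v).$$

PROOF. By Taylor's theorem, $\phi_s(w)=\xi^{s-2}\phi_2(w)$ for some $\xi$ between $1$ and $w$. Apply this to both terms of $K_s$. □

5.2. *Proofs for Section 3.*

PROOF OF PROPOSITION 3.2. Consider the even function

$$f(z)=2\int_0^ze^{v^2/2}\int_0^ve^{-w^2/2}\,dw\,dv,\qquad\text{which satisfies}\qquad f''(z)=2+zf'(z). \tag{4}$$

The function $f''$ is positive and increasing in $|z|$. So is $f(z)/z^2=\int_0^1(1-\theta)f''(\theta z)\,d\theta$. Therefore, for any $a>0$,

$$0\le f(z)\le f(a)\,z^2/a^2\qquad\text{for }|z|\le a. \tag{5}$$

Fix $y\in\mathbb R$, take $n$ large, and put

$$L=L_n,\qquad a=\sqrt{2(r_n+y)},\qquad m=f(a),\qquad \eta=2/(\log n)^2 .$$

By (2), $h_t\le\eta$ for $|t|\le L$. By l'Hôpital's rule, $f(z)\sim\sqrt{2\pi}\,e^{z^2/2}/z$ as $z\to\infty$. Hence

$$m\sim\tfrac12e^y\log n,\qquad 2L/m\to4e^{-y}. \tag{6}$$

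Let $B$ be the maximum of $|f'|+|f''|+|f'''|$ on $[-a-1,a+1]$. From $|f'(z)|\le\sqrt{2\pi}\,e^{z^2/2}$ and (4),

$$B=O\big(a^2e^{(a+1)^2/2}\big)\le(\log n)^{1+o(1)},$$

so $a\eta B\to0$. For $|t|\le L$ and $|z|\le a$, the fraction in (3), with $g=f$, equals $\frac12f''(z)+O(\eta B)$. Thus (4) gives

$$A_tf(z)=1+O(a\eta B)=1+o(1)\qquad\text{uniformly in }|t|\le L,\ |z|\le a. \tag{7}$$

Now let $\tau=\inf\{t\ge-L:|Z_t|>a\}$ and $G(t)=P(\tau>t)$. We claim that, for $|t|\le L$,

$$\big|f(Z_{t\wedge\tau})-f(Z_{-L})-m1\{\tau\le t\}\big|\le m\,\frac{Z_{-L}^2+Z_t^2}{a^2}+\eta B. \tag{8}$$

There are three cases.

(a) If $|Z_{-L}|>a$, then $\tau=-L$ and the left side equals $m\le mZ_{-L}^2/a^2$.

(b) If $\tau>t$, then (5) applies to both $Z_{-L}$ and $Z_t$.

(c) If $|Z_{-L}|\le a$ and $\tau\le t$, then $a\le|Z_\tau|\le a+\eta$, since $Z$ is right-continuous and its jumps on $[-L,L]$ are at most $\eta$. So $|f(Z_\tau)-m|\le\eta B$, and (5) applies to $Z_{-L}$.

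The right side of (8) has mean $2m/a^2+\eta B=o(m)$. On the other hand, Lemma 5.1 and (7) give

$$Ef(Z_{t\wedge\tau})-Ef(Z_{-L})=E(t\wedge\tau+L)+o(L)=\int_{-L}^tG(v)\,dv+o(m).$$

Combining these and dividing by $m$, we obtain

$$1-G(t)=\frac1m\int_{-L}^tG(v)\,dv+o(1)\qquad\text{uniformly in }|t|\le L. \tag{9}$$

The function $e^{-(t+L)/m}$ solves (9) with no error term. So $D(t)=|G(t)-e^{-(t+L)/m}|$ satisfies $D(t)\le\delta_n+m^{-1}\int_{-L}^tD(v)\,dv$ for some $\delta_n\to0$. Gronwall's inequality yields $D(L)\le\delta_ne^{2L/m}$, and by (6),

$$G(L)\to\exp(-4e^{-y}).$$

Finally, by the definition of $\tau$ and right-continuity,

$$P(\tfrac12M_n^2-r_n<y)\le G(L)\le P(\tfrac12M_n^2-r_n\le y).$$

Since $y$ is arbitrary and the limit is continuous in $y$, the proposition follows. □

PROOF OF PROPOSITION 3.3. Fix $c>0$ and put $T=\log n+c$. Then

$$P(J_n\not\subset[-T,T])\le2nx_{-T}\le2e^{-c}.$$

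For $|t|\le T$, (2) gives $h_t\le2e^{c/2}$. With $g(z)=z^4$, formula (3) reads

$$A_tg(z)=(1-x_th_tz)(6z^2+4h_tz+h_t^2)-2z^4 .$$

This is a cubic with bounded coefficients, minus $2z^4$. Together with (2), it follows that there is a constant $C$, depending only on $c$, such that $A_tg(z)\le C$ and $EZ_t^4\le C$ for all $z\in\mathbb R$ and $|t|\le T$.

Let $I$ be either $[-T,-L_n]$ or $[L_n,T]$, and let $w>0$. Apply Lemma 5.1 starting at the left end of $I$, and stopping when $|Z|$ first exceeds $w$ or at the right end of $I$, whichever comes first. Since $I$ has length $c+4\log_2n$,

$$w^4P\Big(\sup_{t\in I}|Z_t|>w\Big)\le C(1+c+4\log_2n).$$

For $w^2=\epsilon\log_2n$ with $\epsilon>0$ fixed, the probability on the left therefore tends to zero. Letting $c\to\infty$ completes the proof. □

PROOF OF THEOREM 3.1. Write $Q_t=nK_s(\mathbb F_n(x_t),x_t)$. Then $nS_n(s)$ is the supremum of $Q_t$ over $J_n$ if $s<1$, and over $\mathbb R$ if $s\ge1$. Since $nx_{-L_n}\to\infty$,

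$$P([-L_n,L_n]\not\subset J_n)\le2(1-x_{-L_n})^n\to0 .$$

We consider three regions.

(i) *The region $|t|\le L_n$.* Both ratios in (1) are within $\eta M_n$ of $1$, where again $\eta=2/(\log n)^2$. By Proposition 3.2, $M_n^2=O_p(\log_2n)$, so $\eta M_n$ and $\eta M_n^3$ tend to zero in probability. Lemma 5.2 gives

$$\sup_{|t|\le L_n}Q_t=\tfrac12M_n^2\{1+O_p(\eta M_n)\}=\tfrac12M_n^2+o_p(1).$$

(ii) *The region $t\in J_n$, $|t|>L_n$.* We may represent the order statistics as $X_{(i)}=\Gamma_i/\Gamma_{n+1}$, where $\Gamma_1,\Gamma_2,\dots$ are the partial sums of i.i.d. standard exponential variables. By the strong law of large numbers,

$$R=\sup_{i,j\ge1}\frac{\Gamma_i/i}{\Gamma_j/j}<\infty\qquad\text{almost surely},$$

and $R$ does not depend on $n$. Since $1/R\le(n+1)X_{(i)}/i\le R$,

$$\frac1{2R}\le\frac{x}{i/n}\le2R\qquad\text{for }X_{(i)}\le x\le X_{(i+1)},\quad 1\le i<n .$$

So the first ratio in (1) and its reciprocal are $O_p(1)$, uniformly over $t\in J_n$. Replacing each $X_i$ by $1-X_i$ gives the same conclusion for the second ratio. By Lemma 5.2 and Proposition 3.3, the supremum of $Q_t$ over this region is $O_p(1)\,o_p(\log_2n)=o_p(\log_2n)$.

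(iii) *The region $t\notin J_n$, needed only for $s\ge1$.* Here $\mathbb F_n(x_t)$ is $0$ or $1$. As $x\downarrow0$,

$$K_s(0,x)=K_s(1,1-x)=x/s+(1-x)\,\phi_s\big(1/(1-x)\big)=O(x).$$

Both $nX_{(1)}$ and $n(1-X_{(n)})$ have mean less than $1$. Hence the supremum of $Q_t$ over this region is $O_p(1)$.

By Proposition 3.2, $\frac12M_n^2/\log_2n\to1$ in probability. So, with probability tending to one, $nS_n(s)$ equals the supremum over region (i). Consequently,

$$nS_n(s)-r_n=\tfrac12M_n^2-r_n+o_p(1)\xrightarrow{d}Y_4 .\qquad\square$$
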